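# Differentiability and generic regularity of Hilbert half-Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The right-invariant vector fields of a half-Lie group are merely continuous, so it is not clear that any nonzero one has an integral curve. We prove a nonlinear Gårding theorem without Haar measure: if a Hilbert half-Lie group acts continuously on a Hilbert manifold by smooth maps, then the points with Gateaux-$C^1$ orbit map are dense. Consequently, every Hilbert half-Lie group has a densely defined Lie bracket, its one-parameter subgroups generate a dense subgroup of the identity component, and its evolution equation is well posed for generic controls. Continuous homomorphisms between such groups are conjugate to differentiable ones. The density theorem fails for $L^p$ models with $p\ne2$, and it fails for Fréchet differentiability.

**Contents.** 1. Introduction · 2. Half-Lie groups and their actions · 3. Differentiable points · 4. Regularity of Hilbert half-Lie groups · 5. Homomorphisms, representations, and subgroups · 6. Examples · 7. Riemannian geometry on Hilbert half-Lie groups · 8. Auxiliary results on actions · 9. Auxiliary results on convex functions

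## 1. Introduction

Lie theory starts by passing from a group to its infinitesimal generators, and Hilbert's fifth problem asks whether the differentiability needed for this step is automatic. In finite dimensions it is. Continuous homomorphisms are smooth, locally Euclidean groups are Lie groups [22], and every continuous representation has a dense space of differentiable vectors [11]. The proofs depend on local compactness, often through convolution with respect to Haar measure. In infinite dimensions there is no such measure, and even abelian Banach Lie groups have unitary representations without nonzero differentiable vectors [4, 23].

The difficulty is most serious for half-Lie groups, where only right translations are smooth. Such groups go back to Birkhoff [5] and Enflo [9]. The important examples in geometry are modeled on Hilbert spaces: the Sobolev diffeomorphism groups of hydrodynamics [1, 7] and the Weil–Petersson Teichmüller space [12]. Marquis and Neeb [20] developed a Lie theory for semidirect products. Bauer, Harms, and Michor [2] began the general theory. Assuming a right-invariant local addition, they showed that the groups $G^k$ of $C^k$ elements, $k\geq1$, are regular half-Lie groups. They left open whether $G$ itself is regular, and regularity remains a hypothesis in their Hopf–Rinow theorem and in later work [3, 19].

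Nothing in this theory ensures that $G^1$ is large. A right-invariant vector field is in general only continuous, and Peano's theorem fails in every infinite-dimensional Banach space [14]. To our knowledge, it was not even known that a nondiscrete Hilbert half-Lie group must contain a nontrivial one-parameter subgroup.

We show that for Hilbert models one derivative is always available on a dense set, provided it is taken in the sense of Gateaux. No local addition, Riemannian metric, amenability, or separability is assumed. The results are the following.

- **Differentiable points.** Theorem 3.2 states that, for every continuous action of a Hilbert half-Lie group on a Hilbert manifold by smooth maps, the points with differentiable orbit map are dense. In particular, the differentiable right-invariant vector fields are dense in $T_eG$.

- **Regularity.** In Section 4 we show that the evolution equation is uniquely and stably solvable for a dense $G_\delta$ set of controls, in each of the classes $L^p$, $C^k$, and $C^\infty$. The exponential map is defined on a dense $G_\delta$ subset of $T_eG$, and one-parameter subgroups generate a dense subgroup of the identity component.

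- **Homomorphisms, representations, and subgroups.** In Section 5 we show that every continuous homomorphism of Hilbert half-Lie groups becomes differentiable after an arbitrarily small conjugation. Every continuous representation on a Hilbert space has dense differentiable vectors, and there are no small subgroups.

- **The Euler–Arnold equation.** In Section 7 we obtain an Eulerian description of geodesics for every strong right-invariant metric. The lack of a density theorem was identified as an obstacle to this in [2, Section 7].

Section 6 shows that neither the Hilbert hypothesis nor the differentiability class in Theorem 3.2 can be improved in the natural ways. We do not prove that *every* control has an evolution. For Hilbert models, the regularity question of [2] is thus answered here only generically.

The proof of Theorem 3.2 replaces convolution by the minimization of a penalized circumradius. It draws on Cartan's circumcenter argument, the minimax proof of Kirszbraun's theorem [15], and the quadratic penalization of Lasry and Lions [18]. The closest earlier results known to us concern abelian groups: generators of nonlinear flows and semigroups [6, 16], and Nikishin–Maurey factorization [21], which covers unitary representations of the additive group of a Hilbert space. The category argument in Lemma 8.1 is in the tradition of [6, 22], and the one in Theorem 4.2 follows Lasota and Yorke [17].

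**Notations and conventions.** Manifolds are smooth and Hausdorff. We write $xy=\mu_x(y)=\mu^y(x)$, and $G_0$ is the identity component of $G$. A continuous map $f$ between Banach manifolds is *Gateaux-$C^1$* if, in charts, all directional derivatives $df(x)v$ exist and are jointly continuous in $(x,v)$. This is the class $C^1$ of locally convex Lie theory [13]. Such maps are locally Lipschitz, have linear derivatives, and obey the chain rule.

## 2. Half-Lie groups and their actions

**2.1 Definition. Hilbert half-Lie groups.** A *Hilbert half-Lie group* is a topological group $G$ with the structure of a Hilbert manifold for which every right translation $\mu^x$ is smooth. We put $\mathfrak g=T_eG$ and fix a Hilbert norm on it. The right-invariant vector field of $X\in\mathfrak g$ is $R_X(x)=T_e\mu^xX$.

Except in Section 6, $G$ always denotes a Hilbert half-Lie group. We fix a chart that identifies a neighborhood of $e$ with an open subset of $\mathfrak g$, sends $e$ to $0$, and has the identity as its derivative at $e$. Expressions such as $|x|$ and $-x$ refer to this chart. In general $-x\neq x^{-1}$.

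**2.2 Definition. $G$-manifolds.** A *$G$-manifold* is a Hilbert manifold $N$ with a jointly continuous right action
$$N\times G\to N,\qquad (y,x)\mapsto y.x=\rho^x(y)=\rho_y(x),$$
such that every $\rho^x:N\to N$ is smooth. We call $\rho_y:G\to N$ the *orbit map* of $y$.

**2.3 Example. Basic actions.**

(a) $G$ acts on itself by right translations. The orbit map of $y$ is the left translation $\mu_y$.

(b) $G$ acts on $TG$ by the maps $T\mu^x$. This action is continuous by Lemma 8.1. The orbit map of $X\in\mathfrak g$ is $R_X$.

(c) A continuous homomorphism $\varphi:G\to H$ into a Hilbert half-Lie group makes $H$ a $G$-manifold by $y.x=y\varphi(x)$.

(d) A jointly continuous linear representation $\pi$ on a Hilbert space $V$ makes $V$ a $G$-manifold by $v.x=\pi(x^{-1})v$.

## 3. Differentiable points

**3.1 Definition. Differentiable points.** A point of a $G$-manifold is *differentiable* if its orbit map is Gateaux-$C^1$. We put
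$$\mathfrak g^{(1)}=\{X\in\mathfrak g: R_X\text{ is Gateaux-}C^1\},\qquad G^{(1)}=\{x\in G:\mu_x,\ \mu_{x^{-1}}\text{ are Gateaux-}C^1\}.$$
For $X\in\mathfrak g^{(1)}$, let $\|X\|_{(1)}=|X|+\|dR_X(e)\|$.

The set $\mathfrak g^{(1)}$ is a linear subspace, and $G^{(1)}$ is a subgroup by the chain rule. They are the Gateaux counterparts of $T_eG^1$ and $G^1$ in [2]. Our main result is the following.

**3.2 Theorem. Density of differentiable points.** *Let $G$ be a Hilbert half-Lie group and $N$ a $G$-manifold.*

*(a) The differentiable points are dense in $N$.*

*(b) Let $p:N\to G$ be a smooth submersion with $p(y.x)=p(y)x$. Then the differentiable points lying in $p^{-1}(e)$ are dense in $p^{-1}(e)$.*

The proof is given in Section 9 and uses only Sections 8 and 9.

**3.3 Corollary. The Lie bracket is densely defined.** *The subspace $\mathfrak g^{(1)}$ is dense in $\mathfrak g$. It carries the bracket*
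$$\mathfrak g^{(1)}\times\mathfrak g^{(1)}\to\mathfrak g,\qquad [X,Y]=dR_Y(e)X-dR_X(e)Y.$$

*Proof.* Apply Theorem 3.2(b) to the bundle projection $TG\to G$. The bracket is the usual bracket of $C^1$ vector fields, evaluated at $e$. ∎

## 4. Regularity of Hilbert half-Lie groups

In this section we use the closed ball $B$ of radius $r\le1$, the constant $C\geq 1$, the operators $A(x)$, and the complete right-invariant metric $d$ provided by Corollary 8.2.

**4.1 Definition. Well-posed controls.** For an absolutely continuous curve $g:[0,1]\to G$, put $\delta g=T\mu^{g^{-1}}\dot g\in L^1([0,1],\mathfrak g)$. We call $g$ an *evolution* of the control $X\in L^1([0,1],\mathfrak g)$ if $g(0)=e$ and $\delta g=X$.

The control $X$ is *well posed* if it has an evolution $g$ with the following property: all absolutely continuous curves $g_n$ with $g_n(0)=e$ and $\delta g_n\to X$ in $L^1$ converge uniformly to $g$. In particular, the evolution is then unique.

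**4.2 Theorem. Generic regularity.** *Let $G$ be a Hilbert half-Lie group.*

*(a) Let $X\in L^1([0,1],\mathfrak g)$ satisfy $X(t)\in\mathfrak g^{(1)}$ and $\|X(t)\|_{(1)}\le\ell(t)$ almost everywhere, with $\ell$ integrable. Then $X$ is well posed, and its evolution takes values in $G^{(1)}$.*

*(b) Let $\mathcal F$ be $L^p([0,1],\mathfrak g)$ with $1\le p<\infty$, or $C^k([0,1],\mathfrak g)$ with $0\le k\le\infty$, or the space $\mathfrak g$ of constant controls. Then the well-posed controls form a dense $G_\delta$ subset of $\mathcal F$.*

*Proof.* (a) Divide $[0,1]$ into finitely many intervals $J=[a,b]$ with $C^2\int_J\ell\le r/4$. By Corollary 8.2(a) and (d), the map
$$h\mapsto\Big(t\mapsto\int_a^tA(h(\tau))X(\tau)\,d\tau\Big)$$
sends $C(J,B)$ into itself and is a contraction with constant $1/4$. Its fixed point $g_J$ satisfies $g_J(a)=e$ and $\delta g_J=X$.

Let $h:J\to G$ be absolutely continuous with $|h(a)|\le r/4$ and $C\|\delta h-X\|_{L^1(J)}\le r/4$. While $h$ lies in $B$, we have $\dot h=A(h)\delta h$, so $h$ stays in $\frac34B$. Subtracting the two integral equations gives
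$$\sup_J|h-g_J|\le2\big(|h(a)|+C\|\delta h-X\|_{L^1(J)}\big).\tag{4.1}$$

Define $g$ on the successive intervals by $g(0)=e$ and $g(t)=g_J(t)g(a)$. It is an evolution of $X$. Suppose that $g_n(0)=e$ and $\delta g_n\to X$. By (4.1), $g_n(t)g_n(a)^{-1}\to g_J(t)$ uniformly on each $J$. Continuity of multiplication and induction over the intervals give $g_n\to g$ uniformly. Thus $X$ is well posed.

Next, apply (4.1) to $h(t)=g_J(t)s$, where $|s|\le r/4$. This gives $|g_J(t)s-g_J(t)|\le2|s|$. By Lemma 8.3, $\mu_{g_J(t)}$ is Gateaux-$C^1$, and hence so is $\mu_{g(t)}$. Finally, for fixed $\tau$, the curve $t\mapsto g(\tau-t\tau)g(\tau)^{-1}$ is the evolution of $-\tau X(\tau-t\tau)$ and ends at $g(\tau)^{-1}$. So $\mu_{g(\tau)^{-1}}$ is Gateaux-$C^1$ as well.

(b) Polynomials with coefficients in $\mathfrak g^{(1)}$ are well posed by (a), and they are dense in each space $\mathcal F$ by Corollary 3.3. Since $\mathcal F\to L^1$ is continuous, it remains to show that the well-posed controls form a $G_\delta$ set in $L^1$.

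Let $S(X,\eta)$ be the set of absolutely continuous curves $g$ with $g(0)=e$ and $\|\delta g-X\|_{L^1}<\eta$. It is nonempty by the density just proved. Put
$$O_n=\{X:\operatorname{diam}S(X,\eta)<1/n\text{ for some }\eta>0\},$$
where the diameter refers to the uniform distance. This set is open, because $S(X',\eta/2)\subseteq S(X,\eta)$ whenever $\|X'-X\|_{L^1}<\eta/2$. It contains every well-posed control.

Conversely, let $X\in\bigcap_nO_n$. Every sequence $g_k$ with $g_k(0)=e$ and $\delta g_k\to X$ is then uniformly Cauchy. All such sequences have the same continuous limit $g$. Fix $a\in[0,1]$. For $t$ near $a$ and $k$ large, the curves $h_k=g_k\,g(a)^{-1}$ and $h=g\,g(a)^{-1}$ lie in $B$, and
$$h_k(t)=h_k(a)+\int_a^tA(h_k)\,\delta g_k .$$
Moreover,
$$|A(h_k)\delta g_k-A(h)X|\le C|\delta g_k-X|+|(A(h_k)-A(h))X|.$$
The right-hand side tends to zero in $L^1$, by Corollary 8.2(a) and dominated convergence. Hence $g$ is absolutely continuous with $\delta g=X$, and $X$ is well posed. ∎

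Let $\mathcal E\subseteq\mathfrak g$ be the set of well-posed constant controls. It is a dense $G_\delta$ set containing $\mathfrak g^{(1)}$.

**4.3 Theorem. One-parameter subgroups.**

*(a) For each $X\in\mathcal E$ there is a unique one-parameter subgroup $\gamma_X$ with $\gamma_X'(0)=X$. We write $\exp X=\gamma_X(1)$.*

*(b) If a curve $c$ satisfies $c(0)=e$ and $c'(0)=X\in\mathcal E$, then $c(1/n)^n\to\exp X$. In particular,*
$$\exp(X+Y)=\lim_{n\to\infty}\big(\exp(X/n)\exp(Y/n)\big)^n,\qquad X,Y\in\mathfrak g^{(1)}.$$

*(c) The set $\exp(\mathfrak g^{(1)})$ generates a dense subgroup of $G_0$. Hence $G^{(1)}\cap G_0$ is dense in $G_0$.*

*Proof.* (a) Let $g$ be the evolution of $X$, and fix $\tau\in[0,1]$. The curve that equals $g(t)$ for $t\le\tau$ and $g(t-\tau)g(\tau)$ for $t\ge\tau$ is also an evolution of $X$. By uniqueness, $g(t+\tau)=g(t)g(\tau)$ whenever $t,\tau\geq0$ and $t+\tau\le1$. So $g$ extends to a one-parameter subgroup, which is an integral curve of the continuous field $R_X$. Any one-parameter subgroup with derivative $X$ at $0$ is such an integral curve, which gives uniqueness.

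(b) Put $s_n=c(1/n)$ and
$$g_n\Big(\frac{k+\tau}n\Big)=(\tau s_n)\,s_n^k,\qquad 0\le k<n,\quad 0\le\tau\le1.$$
Then $\delta g_n=A(\tau s_n)^{-1}(ns_n)$, which tends uniformly to $X$ by Corollary 8.2(a). Therefore $s_n^n=g_n(1)\to\exp X$. By Corollary 8.2(a) and (b), the curve $\exp(tX)\exp(tY)$ has derivative $X+Y$ at $0$, which gives the product formula.

(c) Let $H\subseteq G_0$ be the closure of the subgroup in question, and let $|q|\le r/4$. Apply Ekeland's variational principle [8] to the function $|h-q|$ on the complete space $H\cap B$, starting from $e$. It yields $h\in H\cap B$ with $|h-q|\le|q|$ and
$$|h'-q|\ge|h-q|-\tfrac12|h'-h|\qquad\text{for all }h'\in H\cap B.$$
Suppose that $h\ne q$, and put $u=(q-h)/|q-h|$. By Corollary 3.3 there is $X\in\mathfrak g^{(1)}$ with $|A(h)X-u|<1/4$. For small $t>0$, the point
$$h'=\exp(tX)h=h+tA(h)X+o(t)$$
lies in $H\cap B$ and satisfies
$$|h'-q|\le|h-q|-\tfrac34t+o(t),\qquad \tfrac12|h'-h|\le\tfrac58t+o(t).$$
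This is a contradiction, so $q\in H$. Thus $H$ is open and equals $G_0$. The last assertion follows from Theorem 4.2(a). ∎

## 5. Homomorphisms, representations, and subgroups

Continuous homomorphisms of half-Lie groups need not be differentiable, as inner automorphisms already show (Example 6.2). For Hilbert models, conjugation is the only source of this failure.

**5.1 Theorem. Automatic differentiability.** *Let $\varphi:G\to H$ be a continuous homomorphism of Hilbert half-Lie groups. Then $x\mapsto y\varphi(x)y^{-1}$ is Gateaux-$C^1$ for a dense set of $y\in H$.*

*Proof.* For the action of Example 2.3(c), this map is $\mu^{y^{-1}}\circ\rho_y$. Since $\mu^{y^{-1}}$ is smooth, Theorem 3.2(a) applies. ∎

For instance, suppose that one topological group carries two Hilbert half-Lie structures. Then conjugation by suitable elements, arbitrarily close to $e$, is Gateaux-$C^1$ from the first structure to the second.

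**5.2 Theorem. Differentiable vectors.** *Let $\pi$ be a jointly continuous, not necessarily unitary, representation of $G$ on a Hilbert space $V$. Let $\mathcal D$ be the space of all $v\in V$ for which $x\mapsto\pi(x^{-1})v$ is Gateaux-$C^1$.*

*Then $\mathcal D$ is dense and invariant under $G^{(1)}$. For every $X\in\mathfrak g^{(1)}$, it is a core for the generator of $t\mapsto\pi(\exp tX)$. The restrictions of these generators to $\mathcal D$ determine $\pi$ on $G_0$.*

*Proof.* Density is Theorem 3.2(a). Invariance follows from $\rho_{v.a}=\rho_v\circ\mu_a$. By the chain rule, $\mathcal D$ lies in the domain of the generator. By Theorem 4.2(a), it is invariant under $\pi(\exp tX)$. A dense invariant subspace of the domain of a generator is a core [10, Proposition II.1.7]. The last assertion now follows from Theorem 4.3(c). ∎

**5.3 Theorem. No small subgroups.** *Some neighborhood of $e$ in $G$ contains no nontrivial subgroup. Consequently, every locally compact subgroup of $G$ is a finite-dimensional Lie group.*

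This is proved at the end of Section 9.

## 6. Examples

The examples are built from the multiplication representations studied in [4, 23]. For $1\le p,q<\infty$, let
$$G_{p,q}=L^p([0,1],\mathbb R)\times L^q([0,1],\mathbb C),\qquad (f,u)(g,v)=(f+g,\ e^{ig}u+v).$$
This is a topological group by dominated convergence. Right translations are continuous and affine, so it is a Banach half-Lie group. Its right-invariant vector fields are
$$R_{(f,u)}(g,v)=(f,e^{ig}u).$$
Given $u\ne0$, choose $a>0$ such that $\{|u|\ge a\}$ has positive measure. Below, $S$ denotes a subset of this set of small measure $m>0$.

**6.1 Example. The Hilbert hypothesis.** Let $p<q$. For $g=\pi1_S$ we have
$$\frac{\|e^{ig}u-u\|_q}{\|g\|_p}\ge\frac{2a}\pi\,m^{1/q-1/p}\longrightarrow\infty\qquad(m\to0).$$
Thus $R_{(f,u)}$ is locally Lipschitz only if $u=0$, and $\mathfrak g^{(1)}$ is not dense.

Take $(p,q)=(t,2)$ for $1<t<2$, and $(p,q)=(2,t)$ for $2<t<\infty$. Since $L^t\oplus L^2\cong L^t$, Corollary 3.3 fails on $L^t$ for every $t\in(1,\infty)\setminus\{2\}$. The action of the additive group $L^p$ on $L^q$ shows in the same way that neither of the two Hilbert hypotheses in Theorem 3.2(a) can be dropped.

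**6.2 Example. The differentiability class.** The Hilbert half-Lie group $G_{2,2}$ has $\mathfrak g^{(1)}=L^2\times L^\infty$. One inclusion follows from the estimate above. The other follows from $\|e^{ig}u-u\|_2\le\|u\|_\infty\|g\|_2$ and Lemma 8.3. The same estimate shows that conjugation by $(0,u)$ is not locally Lipschitz when $u$ is unbounded.

For $0\neq u\in L^\infty$ and $g=2\pi1_S$, we have
$$\|e^{ig}u-u-igu\|_2=\|gu\|_2\ge a\|g\|_2 .$$
Hence $R_{(f,u)}$ is Fréchet differentiable only if $u=0$. So Theorem 3.2 is false with Fréchet-$C^1$ in place of Gateaux-$C^1$. It is also false with Gateaux-$C^2$, which implies Fréchet differentiability. In particular, the space $T_eG^1$ of [2] need not be dense, even for Hilbert models.

## 7. Riemannian geometry on Hilbert half-Lie groups

Let $G$ carry a smooth, strong, right-invariant Riemannian metric $\langle\cdot,\cdot\rangle$ with Levi-Civita connection $\nabla$. By [2, Theorem 7.2], the existence of a strong metric already forces a convenient model space to be a Hilbert space. With the bracket of Corollary 3.3, Arnold's equation reads $\partial_tu=\operatorname{ad}_u^\top u$. It has the following meaning for all geodesics.

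**7.1 Theorem. Euler–Arnold equation.**

*(a) For every $X\in\mathfrak g^{(1)}$ there is a unique $\operatorname{ad}_X^\top X\in\mathfrak g$ with $\langle\operatorname{ad}_X^\top X,Y\rangle=\langle X,[X,Y]\rangle$ for all $Y\in\mathfrak g^{(1)}$.*

*(b) For every $Y\in\mathfrak g^{(1)}$, the form $X\mapsto\langle X,[X,Y]\rangle$ extends uniquely to a continuous quadratic form $Q_Y$ on $\mathfrak g$.*

*(c) A $C^2$ curve $c$ is a geodesic if and only if the continuous curve $u=\delta c$ satisfies*
$$\partial_t\langle u,Y\rangle=Q_Y(u)\qquad\text{for all }Y\in\mathfrak g^{(1)}.$$

*Proof.* For $X\in\mathfrak g$ and $Y\in\mathfrak g^{(1)}$, put $\nabla_XY=(\nabla_XR_Y)(e)$. This is bounded and linear in $X$. Right translations are isometries, so $\nabla_{R_X}R_Y=R_{\nabla_XY}$.

The connection is torsion-free, and inner products of right-invariant fields are constant. For $X,Y\in\mathfrak g^{(1)}$ it follows that
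$$\langle X,[X,Y]\rangle=\langle X,\nabla_XY\rangle-\langle X,\nabla_YX\rangle=\langle X,\nabla_XY\rangle=-\langle\nabla_XX,Y\rangle.$$
This gives existence in (a) and (b), with $Q_Y(X)=\langle X,\nabla_XY\rangle$. Uniqueness follows from Corollary 3.3.

In (c), the curve $u$ is continuous by Lemma 8.1, and
$$\partial_t\langle u,Y\rangle=\partial_t\langle\dot c,R_Y(c)\rangle=\langle\nabla_t\dot c,R_Y(c)\rangle+Q_Y(u).$$
The vectors $R_Y(c(t))$, $Y\in\mathfrak g^{(1)}$, are dense in $T_{c(t)}G$. So the equation holds for all $Y$ exactly when $\nabla_t\dot c=0$. ∎

## 8. Auxiliary results on actions

This section shows that the smoothness of the maps $\rho^x$ is locally uniform in $x$, and it reduces differentiability of an orbit to an estimate at one point.

**8.1 Lemma. Uniform bounds.** *Let $N$ be a $G$-manifold, and fix a chart centered at $y_0\in N$. There are a closed ball $K$ around $y_0=0$, a neighborhood $W$ of $e$, and a constant $C\ge1$ with the following properties. For every $x\in W$, the set $K.x$ lies in the chart domain, and*
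$$\|d\rho^x(y)\|\le C,\qquad\|d^2\rho^x(y)\|\le C,\qquad|y-y'|\le C|y.x-y'.x|\qquad(y,y'\in K).$$
*Moreover, the induced action of $G$ on $TN$ is jointly continuous.*

*Proof.* Choose a ball $K_0$ around $0$ and an open set $W_0\ni e$ such that $K_0.W_0$ lies in the chart domain. For large $n$, let $F_n$ be the set of all $x\in W_0$ such that
$$|y.x-y'.x|\le n|y-y'|,\qquad\Big|y.x+y'.x-2\Big(\frac{y+y'}2\Big).x\Big|\le n|y-y'|^2$$
whenever $|y|,|y'|<1/n$. Each $F_n$ is closed in $W_0$, by continuity of the action. These sets cover $W_0$, because each $\rho^x$ has bounded first and second derivatives near $0$.

By Baire's theorem, some $F_n$ contains a nonempty open set $O$. Passing to the limit in the difference quotients and polarizing, we find that the first two derivatives of $\rho^x$, $x\in O$, are uniformly bounded on $\{|y|<1/n\}$.

Fix $a\in O$. For $x\in Oa^{-1}$, write $\rho^x=\rho^{a^{-1}}\circ\rho^{xa}$. The single map $\rho^{a^{-1}}$ has bounded first and second derivatives on a ball around $y_0.a$. By joint continuity, $K.(xa)$ lies in this ball for all $x\in W$, if $K$ and $W\subseteq Oa^{-1}$ are small. The chain rule gives the first two bounds. The third follows by applying the first to $x^{-1}$, after shrinking $K$ and $W$ again.

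For $y$ in the interior of $K$, $x\in W$, and small $t>0$, Taylor's formula gives
$$\Big|d\rho^x(y)v-\frac{(y+tv).x-y.x}t\Big|\le Ct|v|^2.$$
Thus $(y,v,x)\mapsto d\rho^x(y)v$ is a locally uniform limit of continuous maps. Since $y_0$ was arbitrary, the tangent action is continuous near $TN\times\{e\}$. It is continuous everywhere because $T\rho^x=T\rho^b\circ T\rho^{xb^{-1}}$ for each fixed $b\in G$. ∎

**8.2 Corollary. Estimates near the identity.** *Put $A(x)=d\mu^x(0)$, so that $R_X(x)=A(x)X$. There are $C\ge1$ and $0<r\le1$ such that $B=\{|x|\le r\}$ is closed in $G$ and the following hold for $s,x\in B$.*

*(a) $\|A(x)^{\pm1}\|\le C$, and the maps $(x,v)\mapsto A(x)^{\pm1}v$ are continuous.*

*(b) $C^{-1}|s|\le|sx-x|\le C|s|$ and $|sx-x-A(x)s|\le\frac C2|s|^2$.*

*(c) $\frac12\big(|sx|^2+|(-s)x|^2\big)\le|x|^2+2C^2|s|^2$.*

*(d) For $X\in\mathfrak g^{(1)}$, the field $R_X$ is Lipschitz on $B$ with constant $C^2\|X\|_{(1)}$.*

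*Moreover, the length $\int|\delta g|\,dt$ defines a complete right-invariant metric $d$ on $G_0$, which induces its topology.*

*Proof.* Topological groups are regular spaces, so small closed chart balls are closed in $G$. Statements (a) and (b) follow from Lemma 8.1 with $N=G$, since $A(x)^{-1}=T_x\mu^{x^{-1}}$.

By (b), $|sx+(-s)x-2x|\le C|s|^2$. Expanding the squares around $x$ bounds the left-hand side of (c) by
$$|x|^2+C|x||s|^2+C^2|s|^2,$$
which proves (c).

Differentiating $R_X(sx)=d\mu^x(s)R_X(s)$ at $s=0$ gives
$$dR_X(x)A(x)v=d^2\mu^x(0)(v,X)+A(x)\,dR_X(0)v.$$
Hence $\|dR_X(x)\|\le C^2\|X\|_{(1)}$, which proves (d).

By (a), the length of a curve in $B$ agrees with its length in the chart up to a factor $C$. A curve leaving $B$ must first reach $\{|x|=r\}$, since $B$ is closed in $G$. Therefore $d$ is bi-Lipschitz equivalent to the chart distance on $\frac14B$, and $\frac14B$ contains a $d$-ball around $e$. By right-invariance, $d$ is a metric inducing the topology. It is complete, because a tail of any Cauchy sequence can be right-translated into $\frac14B$. ∎

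**8.3 Lemma. Lipschitz points are differentiable.** *Let $z$ be a point of a $G$-manifold. Suppose that, in a chart around $z$, we have $|z.s-z|\le L|s|$ for all $s$ near $e$. Then $z$ is differentiable.*

*Proof.* Put $f=\rho_z$. For $x,x'$ near $e$, the element $s=x'x^{-1}$ is near $e$, and $|s|\le C|x'-x|$ by Corollary 8.2(b). With the constant $C'$ of Lemma 8.1 at $z$, we obtain
$$|f(x')-f(x)|=|(z.s).x-z.x|\le CC'L|x'-x|.$$
Since $f\circ\mu^x=\rho^x\circ f$, the map $f$ is locally Lipschitz everywhere. Its directional derivatives may therefore be computed along any curves with the given initial velocity. It follows that $f$ has a derivative in the direction $w\in\mathfrak g$ if and only if it has one in the direction $T\mu^xw$, and then
$$Tf(T\mu^xw)=T\rho^x\big(Tf(w)\big).\tag{8.1}$$

Let $E\subseteq\mathfrak g$ be the set of directions in which $f$ has a derivative at $e$. It is closed, and $w\mapsto Tf(w)$ is Lipschitz on $E$, because the difference quotients are uniformly Lipschitz in $w$.

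Let $v\in\mathfrak g$. The Lipschitz curve $t\mapsto f(tv)$ takes values in a Hilbert space, so it is differentiable for almost all small $t$. For each such $t$ we have $A(tv)^{-1}v\in E$. Letting $t\to0$ gives $v\in E$ by Corollary 8.2(a).

Thus all directional derivatives exist. By (8.1),
$$Tf(\xi)=T\rho^x\big(Tf(T\mu^{x^{-1}}\xi)\big),\qquad\xi\in T_xG.$$
This is continuous on $TG$ by Lemma 8.1. ∎

## 9. Auxiliary results on convex functions

Fix a $G$-manifold $N$ and a chart centered at $y_0\in N$, with values in a Hilbert space. Although the maps $\rho^x$ are neither affine nor isometric, the functions $y\mapsto|y.x|^2$ are uniformly convex near $y_0=0$.

**9.1 Lemma. Uniform convexity.** *There are a closed ball $K$ around $0$, a neighborhood $W$ of $e$, and $c>0$ such that, for all $x\in W$ and $y,y'\in K$, we have $|y.x|\le1$ and*
$$\Big|\Big(\frac{y+y'}2\Big).x\Big|^2\le\frac{|y.x|^2+|y'.x|^2}2-c|y-y'|^2.\tag{9.1}$$

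*Proof.* Take $K$, $W$, and $C$ from Lemma 8.1. Keeping $C$ fixed, shrink $K$ and $W$ until $|y.x|\le\eta:=1/(16C^3)$ on $K\times W$. Put $m=\frac12(y+y')$ and $a=\frac12(y.x+y'.x)$. The parallelogram identity and the third bound of Lemma 8.1 give
$$|a|^2\le\frac{|y.x|^2+|y'.x|^2}2-\frac{|y-y'|^2}{4C^2}.$$
Taylor's formula gives $|m.x-a|\le C|y-y'|^2$. Hence
$$|m.x|^2-|a|^2\le2\eta C|y-y'|^2=\frac{|y-y'|^2}{8C^2}.$$
So (9.1) holds with $c=1/(8C^2)$. ∎

**9.2 Lemma. Penalized circumcenters.** *Let $K'\subseteq K$ be nonempty, closed, and convex. Let $e\in S\subseteq W$, and let $w:S\to[0,\infty)$ satisfy $w(e)=0$. Define*
$$\Phi(y)=\sup_{x\in S}\big(|y.x|^2-w(x)\big),\qquad y\in K'.$$
*Then $|y|^2\le\Phi(y)\le1$, and there is $z\in K'$ such that*
$$\Phi(y)\ge\Phi(z)+2c|y-z|^2\qquad\text{for all }y\in K'.\tag{9.2}$$

*Proof.* The lower bound comes from $x=e$, and the upper bound from Lemma 9.1. As a supremum of continuous functions, $\Phi$ is lower semicontinuous. By (9.1),
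$$\Phi\Big(\frac{y+y'}2\Big)\le\frac{\Phi(y)+\Phi(y')}2-c|y-y'|^2.$$
Thus every minimizing sequence is Cauchy, and its limit $z$ is a minimizer. Taking $y'=z$ and bounding the left-hand side below by $\Phi(z)$ gives (9.2). ∎

We now show that, for a quadratic penalty, the minimizer $z$ has a Lipschitz orbit. The idea is to compare $z$ with the midpoint of $z.s$ and $z.(-s)$. It matters that we use the negative $-s$ in the chart and not the inverse $s^{-1}$: by Corollary 8.2(c), the average penalty then increases only by $O(|s|^2)$.

**Proof of Theorem 3.2.** Part (a) follows from part (b), applied to $G\times N$ with the diagonal action and the first projection. We prove (b).

Let $y_0\in p^{-1}(e)$. As $p$ is a submersion, there is a chart centered at $y_0$, with values in a Hilbert sum $\mathfrak g\oplus F$, in which $p$ is the first projection. Take $K$, $W$, and $c$ from Lemma 9.1 for this chart, and $B$ and $C$ from Corollary 8.2. Put
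$$K'=K\cap(\{0\}\oplus F)\subseteq p^{-1}(e).$$

Let $\varepsilon>0$ be smaller than the radius of $K$. Choose $\sigma>0$ such that $S=\{|x|<\sigma\}$ lies in $W\cap B$ and $|y_0.x|\le\varepsilon$ for all $x\in S$. Put $\Lambda=4/\sigma^2$ and
$$\Phi(y)=\sup_{x\in S}\big(|y.x|^2-\Lambda|x|^2\big),\qquad y\in K'.$$
The terms with $|x|\ge\sigma/2$ are nonpositive, while the term with $x=e$ is nonnegative. So the supremum may be restricted to $|x|<\sigma/2$.

Let $z\in K'$ be the minimizer from Lemma 9.2. It satisfies
$$|z|^2\le\Phi(z)\le\Phi(y_0)\le\varepsilon^2.$$
In particular, $z$ lies in the interior of $K$.

Let $s\in B$ be so small that $C|s|<\sigma/2$ and that the points $z_+=z.s$ and $z_-=z.(-s)$ lie in $K$. Since $p(z_\pm)=\pm s$, their midpoint $m=\frac12(z_++z_-)$ lies in $K'$.

If $|x|<\sigma/2$, then $(\pm s)x\in S$ by Corollary 8.2(b). The definition of $\Phi$ therefore gives
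$$|z_\pm.x|^2=\big|z.\big((\pm s)x\big)\big|^2\le\Phi(z)+\Lambda|(\pm s)x|^2.$$
Combining this with (9.1) and Corollary 8.2(c), we obtain
$$|m.x|^2\le\Phi(z)+\Lambda|x|^2+2C^2\Lambda|s|^2-c|z_+-z_-|^2.$$
Subtract $\Lambda|x|^2$ and take the supremum over $|x|<\sigma/2$:
$$\Phi(m)\le\Phi(z)+2C^2\Lambda|s|^2-c|z_+-z_-|^2.$$
On the other hand, $\Phi(m)\ge\Phi(z)+2c|m-z|^2$ by (9.2). Hence
$$2c|m-z|^2+c|z_+-z_-|^2\le2C^2\Lambda|s|^2.$$
Since $z.s-z=(m-z)+\frac12(z_+-z_-)$, it follows that
$$|z.s-z|\le2C\sqrt{\Lambda/c}\;|s|$$
for all $s$ near $e$. By Lemma 8.3, the point $z\in p^{-1}(e)$ is differentiable. It lies within $\varepsilon$ of $y_0$, and $\varepsilon$ was arbitrary. ∎

**Proof of Theorem 5.3.** Apply Lemma 9.1 with $N=G$ and $y_0=e$. Let $S$ be a subgroup contained in $K\cap W$. Apply Lemma 9.2 with this $S$, with $K'=K$, and with $w=0$. For $s\in S$,
$$|zs|^2\le\Phi(z)\le\Phi(e)=\sup_{x\in S}|x|^2,$$
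so $zs\in K$. Since $sS=S$, we have $\Phi(zs)=\Phi(z)$. By (9.2), $zs=z$, and therefore $s=e$.

The second assertion follows from the theorem of Gleason and Yamabe that a locally compact group without small subgroups is a Lie group [22]. ∎
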